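\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{titlesec}
\titlelabel{\thetitle. }
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{datastructure}[theorem]{Data-structure}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dk}{\mathsf{d}_k}
\newcommand{\ball}{\mathsf{b}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\BIG}{\operatorname{Big}}
\newcommand{\NEAR}{\operatorname{Near}}
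\newcommand{\ANN}{\textsf{ANN}}
\newcommand{\AVD}{\textsf{AVD}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}

\title{Sublinear Space Proximity Search for Balls, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Har-Peled and Kumar showed that $n$ disjoint balls in $\R^d$ can be
  summarized in $O((n/k)\,\eps^{-d}\log(1/\eps))$ space, so that a
  $(1\pm\eps)$-approximate $k$th nearest ball to any query point is
  found in $O(\log(n/(k\eps)))$ time. We give a short proof of this
  theorem, with the same bounds, for every $k$. In place of quorum
  clustering and an approximate Voronoi diagram in $\R^{d+1}$, it
  sorts the centers in a constant number of Z-orders and samples them
  at regular intervals. On the way we also reprove their linear size
  data structure, for which $k$ and $\eps$ are part of the query.
\end{abstract}

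\section{Introduction}

In \emph{nearest neighbor} search, one preprocesses a set of objects so
that the object closest to a query point can be found quickly. For $n$
points in a fixed dimension, linear space suffices for approximate
answers in logarithmic time \cite{amnsw}. An approximate Voronoi
diagram (\AVD) goes further, and tabulates the answers over a
subdivision of space \cite{h01,am02}; see \cite{amvx} for recent work
in doubling spaces.

The distance to the $k$th nearest neighbor is less sensitive to
outliers, and it is also cheaper to store. Har-Peled and Kumar proved
that, for fixed $\eps$, it can be approximated using $O(n/k)$ space,
first for points \cite{hk12} and then for disjoint balls \cite{hk14}.
Their proof for balls is, as far as we know, the only
one.\footnote{Our comparisons are with the arXiv version of
\cite{hk14}.} It starts by building a linear size data structure, from
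the corresponding structure for points and approximate range counting
for balls. Next, it extends quorum clustering \cite{cdhks} to balls,
lifts the clusters to $\R^{d+1}$, and computes their $(1+\eps/8)$-\AVD{}
in a product norm. This diagram is clipped to a hyperplane and
overlaid with grids around the clusters.

We prove both theorems of \cite{hk14} (Theorems~\ref{t:linear}
and~\ref{t:main} below) using only compressed quadtrees, sorting and
selection. For the sublinear structure, we keep every $\Theta(k)$th
center in each of $2^d$ Z-orders, and precompute answers on grids
around these samples. If a query lies in no sufficiently fine grid
cell, then the samples near it form a single tiny cluster. Since
quadtree cells are intervals in the Z-order, this cluster encloses the
center of one of the $k$ nearest balls. Any nearby sample is then a
correct answer, and a \emph{constant} factor nearest neighbor search
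finds one. Thus no clustering, lifting or \AVD{} is needed. The same
grids also handle $k$ below a constant. For such $k$, the proof in
\cite{hk14} resorts to the linear size structure, whose query time has
an extra $\eps^{-d}$ term; we get the logarithmic bound there too.

Several ingredients are borrowed. From \cite{hk14} we take the lists of
large balls attached to cells, the use of the centers of rank
$k-O(1),\dots,k$ to find the scale of a query, the refinement by
weighted selection, and the distinction between queries in a fine cell
and queries far from a tiny cluster. Exponential grids are standard in
\AVD{} constructions \cite{h01,am02}. Shifted quadtrees and Z-orders
were used for proximity search by Bern \cite{b93}, Chan \cite{c98,c02}
and Liao et~al.\ \cite{lll}; see also \cite{chj}. Our shifts are the
``one-third trick'' of harmonic analysis (see, e.g., \cite{hlp}).
Sampling along the Z-order has been used for kernel density estimation
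\cite{zjpl}. What we add is the observation that such a sample can
replace quorum clustering, and the shorter argument that results.

\section*{Paper Organization}
Section~\ref{s:prelim} fixes the notation and recalls the tools.
Section~\ref{s:count} shows how to count the balls near a point, and
Section~\ref{s:linear} derives the linear size structure from it. The
main theorem is proved in Section~\ref{s:main}, and
Section~\ref{s:concl} has closing remarks.

\section{Problem definition and notation}\label{s:prelim}

The input is a set $\B$ of $n$ disjoint closed balls in $\R^d$,
possibly of radius zero.\footnote{As in \cite{hk14}, the balls may be
allowed to touch. We use only Observation~\ref{o:basic} and the fact
that the centers are distinct.} Let $\C$ be the set of their centers,
and let $b_p$ be the input ball centered at $p\in\C$. We write
$\ball(q,r)$ for the closed ball with center $q$ and radius $r$. The
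distance from $q$ to $b_p$ is
$\dd(q,b_p)=\max(\|q-p\|-\rad(b_p),0)$, and $\dk(q)$ is the $k$th
smallest of these $n$ distances. For $\eps\in(0,1)$, a
\emphi{$(k,\eps)$-\ANN} of $q$ is a ball $b\in\B$ with
$|\dd(q,b)-\dk(q)|\le\eps\,\dk(q)$.

The dimension is fixed, and logarithms in asymptotic bounds are taken
to be at least $1$. Throughout,
\[
  c=3^d,\qquad \lambda=24\sqrt d,\qquad \mu=2\lambda^3,
  \qquad\text{and}\qquad \delta=\eps/\mu .
\]

\begin{observation}\label{o:basic}
  \begin{inparaenum}[\rm(A)]
  \item If every number in a list changes by at most $\eta$, then so
    does the $k$th smallest. In particular, $\dk(\cdot)$ is
    $1$-Lipschitz, as each $\dd(\cdot,b)$ is.
  \item For $r>0$, at most $(\alpha+2)^d$ input balls have radius at
    least $r$ and are within distance $\alpha r$ of a given point $q$.
  \item The radius of $b_p$ is at most the distance from $p$ to any
    other input ball. So it is at most the distance to any other
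    center, and at most $\dk(p)$ if $k\ge2$.
  \end{inparaenum}
\end{observation}

For (B), note that each such ball contains a ball of radius $r$ lying in
$\ball(q,(\alpha+2)r)$, and compare volumes.

\paragraph{Shifted quadtrees.}
For $\sigma\in\{-1,1\}^d$, the \emphi{cells} of the
\emphi{$\sigma$-quadtree} are the cubes
\[
  2^\ell\bigl(z+(-1)^\ell\sigma/3+[0,1)^d\bigr),
  \qquad \ell\in\Z,\ z\in\Z^d .
\]
Since $-2/3\equiv1/3\pmod 1$, each cell splits into $2^d$ cells of the
next level. Every bounded set lies in some cell, because the cell of
level $\ell$ containing the origin contains $(-2^\ell/3,2^\ell/3)^d$.
Listing the children of each cell lexicographically defines a total
order on $\R^d$, the \emphi{Z-order} of this quadtree, in which
\emph{every cell is an interval}. In the phrase ``smallest cell
containing a set'', a single point counts as a cell of diameter zero.

\begin{lemma}\label{l:shift}
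  Given $q$ and $r>0$, one can find in $O(1)$ time a cell $\Box(q,r)$,
  in one of the $2^d$ quadtrees, that contains $\ball(q,2r)$ and has
  diameter at most $\lambda r$.
\end{lemma}
\begin{proof}
  Let $s$ be the power of two in $(12r,24r]$. The sets $s(\Z+1/3)$ and
  $s(\Z-1/3)$ are at distance $s/3>4r$ from each other. So the
  projection of $\ball(q,2r)$ to the $i$th axis avoids one of them.
  Choose each $\sigma_i$ accordingly, and take the cell of side $s$
  containing $q$.
\end{proof}

We work in the usual model for compressed quadtrees, a real RAM in which
the cell of a given level containing a point, and the smallest cell
containing two points, are computed in constant time.\footnote{The
shifts need no further operations. On the levels $\ell\le2L$, the
$\sigma$-quadtree is the standard one translated by $4^L\sigma/3$.}

\begin{fact}[{\cite[Chapter 2]{h11}}]\label{f:tree}
  Let $X$ be a set of $m$ points or cells of one quadtree. The
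  \emphi{compressed quadtree} of $X$ has as its nodes the members of
  $X$ and the smallest cells containing two members, ordered by
  inclusion. It has $O(m)$ nodes, each with at most $2^d$ children. It
  can be built in $O(m\log m)$ time and stored in $O(m)$ space so that,
  given a point or cell $\Box$, the smallest member of $X$ containing
  $\Box$ and the largest node contained in $\Box$ are found (if they
  exist) in $O(\log m)$ time.
\end{fact}

When $X$ is a set of points, the largest node contained in $\Box$ is the
smallest cell containing $X\cap\Box$. We call it the \emphi{top node}
of $\Box$.

\section{Counting the balls near a point}\label{s:count}

For $r>0$, let
\begin{align*}
  \BIG(q,r)&=\{b\in\B \mid \dd(q,b)\le r\le\rad(b)\},\\
  \NEAR(q,r)&=\BIG(q,r)\cup\{b_p \mid p\in\C\cap\Box(q,r)\}.
\end{align*}
By Observation~\ref{o:basic}\,(B), $|\BIG(q,r)|\le c$. Every other ball
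within distance $r$ of $q$ has its center in $\ball(q,2r)$. Therefore
\begin{equation}\label{e:near}
  \dd(q,b)\le r
  \quad\Longrightarrow\quad b\in\NEAR(q,r)
  \quad\Longrightarrow\quad \dd(q,b)\le\lambda r .
\end{equation}
Taking $r=\dk(q)$ also gives the following.

\begin{observation}\label{o:centers}
  If $f=\dk(q)>0$, then at least $k-c$ balls are within distance $f$ of
  $q$ and have their centers in $\ball(q,2f)$.
\end{observation}

\begin{datastructure}\label{ds}
  We store the centers and the large balls separately.
  \begin{compactenum}[\quad(A)]
  \item \textbf{Centers.} For each $\sigma$, store $\C$ in an array
    sorted in Z-order, and in a compressed quadtree. Every node records
    the number of centers in it, and the ball of one of them.
  \item \textbf{Large balls.} Fix one of the quadtrees. For a cell
    $\Box$ of it, let $L(\Box)$ be the set of balls of radius at least
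    $\side(\Box)$ that are within distance $2\side(\Box)$ of $\Box$.
    \emphi{Register} each ball $b$ with the $O(1)$ cells $\Box$ for
    which $b\in L(\Box)$ and $\side(\Box)>\rad(b)/2$. Store the
    registered cells in a compressed quadtree, each with its list
    $L(\Box)$.
  \end{compactenum}
\end{datastructure}

\begin{lemma}\label{l:count}
  Data-structure~\ref{ds} has size $O(n)$ and is built in $O(n\log n)$
  time. Given $q$ and $r>0$, it yields $\BIG(q,r)$, the number
  $|\NEAR(q,r)|$, and the balls containing $q$, in $O(\log n)$ time.
\end{lemma}
\begin{proof}
  Each list has constant size, by Observation~\ref{o:basic}\,(B). If
  $b\in L(\Box)$, then $b$ stays in the list as we move up from $\Box$
  through its ancestors, until we reach one with which $b$ is
  registered. Hence $L(\Box)\subseteq L(\Box')$, where $\Box'$ is the
  smallest registered cell containing $\Box$ (and $L(\Box)$ is empty if
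  there is none). For the same reason, the list of a registered cell
  can be extracted from the balls registered with it and the list of
  the next larger registered cell containing it. So one top-down pass
  computes all the stored lists.

  The set $\BIG(q,r)$ is contained in $L(\Box)$, for the cell
  $\Box\ni q$ with side in $(r/2,r]$, so one search finds it. To get
  $|\NEAR(q,r)|$, add to the count at the top node of $\Box(q,r)$ the
  number of balls of $\BIG(q,r)$ centered outside $\Box(q,r)$. Finally,
  a ball containing $q$ is either the point $q$, which is found by
  binary search, or it is in the list of the smallest registered cell
  containing $q$.
\end{proof}

\section{Answering \texorpdfstring{$k$}{k}-\ANN{} queries in linear
  space}\label{s:linear}

\subsection{A constant factor approximation}

Let $x_1\le\dots\le x_n$ be the distances from the query point $q$ to
the centers.

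\begin{lemma}\label{l:rank}
  Given $q$ and $j$, one can compute in $O(\log n)$ time a number $y_j$
  with $x_j\le y_j\le\lambda x_j/2$.
\end{lemma}
\begin{proof}
  Fix $\sigma$, and assign to each center $p$ the diameter of the
  smallest cell containing $p$ and $q$. Cells are intervals, so these
  values are nondecreasing as we move away from the position of $q$ in
  the sorted array, in either direction. The $j$th smallest value is
  thus found by selection in two sorted arrays, in $O(\log n)$ time.
  Let $y_j$ be the minimum of the results over all $\sigma$. The value
  of $p$ is at least $\|q-p\|$, so $y_j\ge x_j$. If $x_j=0$ then
  $y_j=0$. Otherwise $\Box(q,x_j/2)$ contains $q$ and $j$ centers, so
  $y_j\le\lambda x_j/2$.
\end{proof}

\begin{lemma}\label{l:scale}
  Given $q$ and $k$ with $f=\dk(q)>0$, one can compute in $O(\log n)$
  time a number $r$ with $f\le r\le\lambda^2f$.
\end{lemma}
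\begin{proof}
  For each $j$ with $\max(1,k-c)\le j\le k$ and $y_j>0$, take as
  \emph{candidates} the number $y_j$ and the positive distances from
  $q$ to the balls of $\BIG(q,y_j/\lambda)$. We claim that one of these
  $O(1)$ candidates lies in $[f,\lambda f]$.

  Let $j$ be the first index in this range with $x_j\ge f$; it exists
  since $x_k\ge f$. If $y_j\le\lambda f$, we are done. Otherwise
  $z=y_j/\lambda$ satisfies $x_j\ge2z>2f$. Then $j\ne k-c$, by
  Observation~\ref{o:centers}, so either $j=1$ or $x_{j-1}<f$. Consider
  a ball $b$ with $\dd(q,b)=f$. Its center is at distance at least $f$
  from $q$, and therefore at distance at least $x_j$. Hence
  $\rad(b)\ge x_j-f\ge z$. So $b\in\BIG(q,z)$, and $f$ itself is a
  candidate.

  Let $r_0$ be the smallest candidate with $|\NEAR(q,r_0)|\ge k$. By
  the claim and Eq.~\eqref{e:near}, it exists, $r_0\le\lambda f$, and
  $f\le\lambda r_0$. Return $r=\lambda r_0$.
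\end{proof}

\subsection{Answering a query}\label{s:query}

Given $q$, $k$ and $\eps$, the algorithm proceeds as follows.
\begin{compactenum}[\quad(A)]
\item If at least $k$ balls contain $q$, return one of them. Otherwise,
  compute the number $r$ of Lemma~\ref{l:scale}.
\item Descend from the top node of $\Box(q,r)$, if there is one,
  stopping at the nodes of diameter at most $\delta r$. The balls
  centered in each such node form a \emphi{group}, represented by the
  ball stored there. Each ball of $\BIG(q,r)$ centered outside
  $\Box(q,r)$ forms a group by itself.
\item Weight each representative by the size of its group, and return
  the representative of weighted rank $k$, by distance from $q$.
\end{compactenum}

\subsection{The result}

\begin{theorem}\label{t:linear}
  Any $n$ disjoint balls in $\R^d$ can be stored in $O(n)$ space, after
  $O(n\log n)$ preprocessing time, so that for any $q\in\R^d$,
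  $1\le k\le n$ and $\eps\in(0,1)$, a $(k,\eps)$-\ANN{} of $q$ is found
  in $O(\log n+\eps^{-d})$ time.
\end{theorem}
\begin{proof}
  Let $f=\dk(q)$. Step (A) takes $O(\log n)$ time and settles the case
  $f=0$. Otherwise, the groups partition $\NEAR(q,r)$. As $r\ge f$, the
  $k$th smallest distance from $q$ to this set is $f$, by
  Eq.~\eqref{e:near}. In a group of two or more balls, the centers are
  within $\delta r$ of each other, so the radii are at most $\delta r$,
  by Observation~\ref{o:basic}\,(C). Replacing a ball by its
  representative therefore changes its distance from $q$ by at most
  $2\delta r\le2\delta\lambda^2f\le\eps f$. Correctness follows from
  Observation~\ref{o:basic}\,(A).

  The descent expands only cells of diameter more than $\delta r$
  inside $\Box(q,r)$. There are $O((\lambda/\delta)^d)=O(\eps^{-d})$ of
  these, and weighted selection takes time linear in the number of
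  groups.
\end{proof}

\section{The sublinear space data structure}\label{s:main}

From now on $k$ and $\eps$ are fixed. Call $k$ \emphi{large} if
$k\ge c+2$, and \emphi{small} otherwise. For large $k$, no point lies in
$k$ balls, so $\dk(\cdot)$ is positive everywhere.

\subsection{Sampling the centers}

Let $t=\lfloor(k-c)/2\rfloor$ if $k$ is large, and $t=1$ if $k$ is
small. In each of the $2^d$ Z-orders, mark the centers in positions
$t,2t,3t,\dots$. Let $S$ be the set of all marked centers, called
\emphi{samples}. Then $|S|\le2^dn/t=O(n/k)$, and $S=\C$ when $k$ is
small.

\begin{lemma}\label{l:sample}
  Let $A$ be a set of at least $2t-1$ centers lying in a cell $\Box$.
  Then $\Box$ contains a sample, and the smallest cell of the same
  quadtree that contains $S\cap\Box$ also contains a point of $A$.
\end{lemma}
\begin{proof}
  The centers in $\Box$ are consecutive in the Z-order, and any $t$
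  consecutive centers include a sample. So $\Box$ contains a sample, at
  most $t-1$ of its centers precede its first sample, and at most $t-1$
  follow its last one. Some point of $A$ thus lies in the closed
  interval between these two samples, and so in every cell containing
  both.
\end{proof}

\subsection{Construction}

Build the data structure of Theorem~\ref{t:linear} for $\B$, and compute
$S$. Then do the following.
\begin{compactenum}[\quad(A)]
\item \textbf{Seeds.} A \emphi{seed} is a pair $(p,\rho)$ of a sample
  and a positive number. Each internal node $\Box$ of the $2^d$
  compressed quadtrees of $S$ gives a seed $(p,\diam\Box)$, where $p$ is
  any sample in $\Box$. If $k$ is large, each sample $s$ also gives a
  seed $(s,r_s)$, where $\dk(s)\le r_s\le\lambda^2\dk(s)$ is computed by
  Lemma~\ref{l:scale}.

\item \textbf{Grids.} Fix one quadtree. For each seed $(p,\rho)$, and
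  each power of two $R$ with $\rho/(2\mu)<R\le\rho/\delta$, generate the
  cells with diameter in $(\delta R/2,\delta R]$ that meet
  $\ball(p,2\mu R)$.

\item \textbf{Good cells.} For each generated cell $\Box$, compute a
  $(k,\delta)$-\ANN{} $b_\Box$ of its center $x$, by
  Theorem~\ref{t:linear}. The cell is \emphi{good} if
  $\diam\Box\le2\delta\,\dd(x,b_\Box)$. Store the good cells in a
  compressed quadtree, each with its ball $b_\Box$.

\item \textbf{Fallback.} If $k$ is small, keep the data structure for
  $\B$. If $k$ is large, discard it. Keep instead the data structure of
  Theorem~\ref{t:linear} for the \emph{points} of $S$, and the ball
  $b_s$ of each $s\in S$.
\end{compactenum}

\subsection{Answering a query}

If $q$ lies in a good cell $\Box$, return $b_\Box$. If it does not, and
$k$ is large, find a $(1,1/2)$-\ANN{} $s$ of $q$ among the points of
$S$, and return $b_s$. If it does not, and $k$ is small, run the
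algorithm of Section~\ref{s:query}.

\subsection{Correctness}

Fix the query point $q$, and let $f=\dk(q)$.

\begin{lemma}\label{l:good}
  If $q$ lies in a good cell $\Box$, then $b_\Box$ is a
  $(k,\eps)$-\ANN{} of $q$.
\end{lemma}
\begin{proof}
  The center $x$ of $\Box$ satisfies
  $\|q-x\|\le\delta\,\dd(x,b_\Box)\le2\delta\,\dk(x)$. By the Lipschitz
  property, $\dk(x)\le2f$, and
  \[
    |\dd(q,b_\Box)-f|\le2\|q-x\|+|\dd(x,b_\Box)-\dk(x)|
    \le5\delta\,\dk(x)\le10\delta f\le\eps f. \qedhere
  \]
\end{proof}

\begin{lemma}\label{l:seed}
  If $q$ lies in no good cell, then every seed $(p,\rho)$ with
  $\|q-p\|\le\mu f$ and $\rho\le\mu f$ has $\rho<\delta f$.
\end{lemma}
\begin{proof}
  Suppose that $\rho\ge\delta f$. Note that $f\ge\rho/\mu>0$, and let
  $R$ be the power of two in $(f/2,f]$. Then
  $\rho/(2\mu)<R\le\rho/\delta$ and $\|q-p\|\le2\mu R$. So $q$ lies in a
  generated cell $\Box$ of diameter at most $\delta f$. Its center $x$
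  has $\dd(x,b_\Box)\ge(1-\delta)\dk(x)\ge(1-\delta)^2f\ge f/2$. Thus
  $\Box$ is good, a contradiction.
\end{proof}

\begin{lemma}\label{l:large}
  If $k$ is large and $q$ lies in no good cell, then the returned ball
  is a $(k,\eps)$-\ANN{} of $q$.
\end{lemma}
\begin{proof}
  Let $\Box=\Box(q,f)$, so that $\ball(q,2f)\subseteq\Box$ and
  $\diam\Box\le\lambda f$. Let $\Box'$ be the smallest cell of the same
  quadtree containing $S\cap\Box$. By Observation~\ref{o:centers}, at
  least $k-c\ge2t$ balls within distance $f$ of $q$ are centered in
  $\Box$. By Lemma~\ref{l:sample}, $S\cap\Box$ is not empty, and $\Box'$
  contains a center $p$ with $\dd(q,b_p)\le f$.

  Let $s$ be any sample in $\Box$. We apply Lemma~\ref{l:seed} twice.
  The cell $\Box'\subseteq\Box$ is either a point or an internal node of
  a compressed quadtree of $S$, so $\diam\Box'<\delta f$. The seed
  $(s,r_s)$ has $r_s\le\lambda^2(f+\lambda f)\le\mu f$, so
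  $\dk(s)\le r_s<\delta f$. By Observation~\ref{o:basic},
  \[
    \rad(b_s)\le\dk(s)\le\delta f
    \qquad\text{and}\qquad
    \rad(b_p)\le\dk(p)\le\dk(s)+\|p-s\|\le2\delta f .
  \]
  Consequently,
  \[
    (1-\delta)f\le f-\dk(s)\le\|q-s\|
    \le\dd(q,b_p)+\rad(b_p)+\|p-s\|\le(1+3\delta)f .
  \]
  Hence $(1-2\delta)f\le\dd(q,b_s)\le(1+3\delta)f$, and \emph{every}
  sample in $\Box$ gives a correct answer. The sample found by the
  algorithm is within distance $\frac32(1+3\delta)f\le2f$ of $q$, so it
  is in $\Box$.
\end{proof}

\begin{lemma}\label{l:small}
  If $k$ is small and $q$ lies in no good cell, then the algorithm of
  Section~\ref{s:query} takes $O(\log n)$ time on $q$.
\end{lemma}
\begin{proof}
  Step (A) takes $O(\log n)$ time. If it does not return, then
  $f\le r\le\lambda^2f$, and so $\diam\Box(q,r)\le\mu f$. Since $S=\C$,
  the top node of $\Box(q,r)$, if there is one, is a point or gives a
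  seed. By Lemma~\ref{l:seed}, its diameter is less than
  $\delta f\le\delta r$. The descent therefore stops at once, and there
  are at most $c+1$ groups.
\end{proof}

\subsection{The result}

\begin{theorem}\label{t:main}
  Let $\B$ be a set of $n$ disjoint balls in $\R^d$, let $1\le k\le n$,
  and let $\eps\in(0,1)$. Put $C_\eps=\eps^{-d}\log(1/\eps)$ and
  $C'_\eps=\eps^{-2d}\log(1/\eps)$. In
  \[
    O\Bigl(n\log n+\frac nk\,C_\eps\log n+\frac nk\,C'_\eps\Bigr)
  \]
  time one can build a data structure of size $O(C_\eps n/k)$ that, for
  any $q\in\R^d$, returns in $O(\log\frac{n}{k\eps})$ time a ball
  $b\in\B$ with $(1-\eps)\dk(q)\le\dd(q,b)\le(1+\eps)\dk(q)$.
\end{theorem}
\begin{proof}
  The answer is correct by Lemma~\ref{l:good}, Lemma~\ref{l:large} and
  Theorem~\ref{t:linear}.

  There are $O(n/k)$ seeds, computed in $O(n\log n)$ time. Each has
  $O(\log(1/\eps))$ values of $R$, and each value generates
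  $O(\eps^{-d})$ cells, for a total of $M=O(C_\eps n/k)$ cells. A cell
  costs $O(\log n+\eps^{-d})$ time, which also covers its $O(\log M)$
  share of building the compressed quadtree. This gives the
  preprocessing time. The fallback takes $O(|S|)=O(n/k)$ space whether
  $k$ is large or small, so the total space is $O(C_\eps n/k)$.

  Searching the good cells takes $O(\log M)=O(\log\frac n{k\eps})$ time.
  The fallback takes $O(\log|S|)=O(\log(n/k))$ time, by
  Theorem~\ref{t:linear} with $\eps=1/2$ when $k$ is large, and by
  Lemma~\ref{l:small} when $k$ is small.
\end{proof}

\section{Conclusions}\label{s:concl}

We have shown that a regular sample of the centers along shifted
Z-orders suffices for approximating the $k$th nearest ball in sublinear
space. Our data structure is not itself a subdivision of space, but for
large $k$ it is easily turned into one. Lemma~\ref{l:large} holds for
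any $3/2$-approximate nearest sample, and the grids may be taken from
any one quadtree. So one can overlay the good cells with a $3/2$-\AVD{}
of $S$, which has $O(n/k)$ cells \cite{am02}. The outcome is a
$(k,\eps)$-\AVD{} of complexity $O(C_\eps n/k)$, as in \cite{hk14}, with
a single ball per region.

\end{document}
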